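\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{caption}
\usepackage{cite}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Linear interference of a plane wave with $N$ solitons and the sharp bandwidth for arbitrary soliton shape conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study soliton shape control in the coupled Fokas-Lenells equation (FLE) with four wave mixing (FWM). We first find all localised waves that form a steady interference pattern with a given plane wave. Apart from one algebraic limit, they are the bright solitons whose spectral parameters lie on a semicircle. The boundaries between the anti-dark, dark-bright, dark and W-shaped profiles are obtained in closed form. We then determine how wide an arc of the semicircle is needed so that one collision can convert any $N$ incoming shapes into any $N$ outgoing shapes. Around the soliton that carries the four profiles, the least half-width is $(2\pi+o(1))/(N^2\ln N)$, independently of the background. Around every other soliton of the semicircle we also obtain the exact leading term. The results carry over to the coupled nonlinear Schr\"odinger equation with pair transition.\\

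\textbf{\textit{Keywords:}} Fokas-Lenells equation, Four wave mixing, Linear interference, Shape changing collision
\end{abstract}

\section{Introduction}
Short optical pulses are commonly modelled by the nonlinear Schr\"odinger equation (NLSE) and its integrable relatives. Among these, the FLE \cite{LF} retains the spatio-temporal dispersion. Its bright and dark $N$ soliton solutions and their collision shifts were given by Matsuno \cite{M1,M2}, and matrix formulas for such solutions are developed in \cite{MY}.

FWM couples two polarisations of light coherently, and in a two component condensate it describes pair transition. For special coefficients a linear change of variables decouples the equations, as Park and Shin found for the NLSE \cite{PS}. Two nonlinear waves can then be added. Qin, Zhao, Yang and Yang \cite{Qin} added a plane wave to one and to two NLSE solitons. They observed that the profile depends on a relative phase, and that collisions change the profile by shifting this phase. A Hirota system with FWM was treated in \cite{Hir}.

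Talukdar, Dutta, Saharia and Nandy \cite{T} introduced the corresponding coupled FLE, and theirs is the closest earlier work. They divided the interference with one soliton into four cases, displayed anti-dark, dark-bright, dark, W-shaped and multi-peak profiles, and tabulated the profiles produced by two nearly identical solitons. In other models, shape changing collisions on a background are described in \cite{Liu,HHKR}, and the realisability of prescribed synchronised collision patterns is studied in \cite{Deng}.

The studies of linear interference compute the shapes for chosen parameters and for at most two solitons. Pulse engineering poses the inverse question. If $N$ incoming and $N$ outgoing shapes are prescribed, is there a collision that performs the conversion, and how similar can the solitons be? To our knowledge this has not been answered. Our objective is to show that such a collision exists for every $N\ge2$, and above all to find the least spread of the soliton parameters that it requires, with the exact constant as $N\to\infty$.

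The paper is arranged as follows. The second section presents the model and finds all steady patterns. The third section classifies their profiles, derives the collision law, and states and proves the main theorem. The fourth section discusses the result.

\section{Linear interference}
In gauged form the coupled FLE with FWM \cite{T} is
\begin{align}
u_{\xi\tau}&=u-2i(|u|^2+|v|^2)u_\xi-2i(u\bar v+\bar uv)v_\xi,\label{cu}\\
v_{\xi\tau}&=v-2i(|u|^2+|v|^2)v_\xi-2i(u\bar v+\bar uv)u_\xi.\label{cv}
\end{align}
As noted there, these equations hold exactly when $q_1=u+v$ and $q_2=u-v$ both solve
\begin{equation}\label{FL}
q_{\xi\tau}=q-2i|q|^2q_\xi .
\end{equation}
Throughout, $q_1$ is the plane wave
\begin{equation}
q_1=Ae^{i(k\xi-\omega\tau)},\qquad \omega=\frac1k+2A^2,\qquad A>0,\quad k\ne0 .
\end{equation}
A complex amplitude gives nothing new, because the frequency depends only on its modulus. With $w=q_2/q_1$ the two intensities are
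\begin{equation}
|u|^2=\tfrac14A^2|1+w|^2,\qquad |v|^2=\tfrac14A^2|1-w|^2 .
\end{equation}

For $p=a+ib$ with $a>0$, put $c=|p|^{-2}$ and $ip=|p|e^{i\gamma}$, where $0<\gamma<\pi$. Let $Z$ be a nonzero constant times $e^{p\xi+\tau/p}$. The bright soliton of eq.~\ref{FL} is
\begin{equation}\label{one}
q_2=\frac{Z/p}{1+ip|Z|^2/(4a^2)}=\frac{a}{|p|^{3/2}}\,\frac{e^{i[b(\xi-c\tau)+\chi_0]}}{\cosh(\theta+i\gamma/2)},
\end{equation}
where $e^{2\theta}=|p||Z|^2/(4a^2)$, so that $\theta=a(\xi+c\tau-\xi_0)$. Negative values of $a$ give the same solitons.

We call the pattern \emph{steady} if $|u|$ and $|v|$ depend only on $z=\xi+c\tau$ for some real $c$. For the soliton \ref{one}, $w$ is $e^{i\nu\tau}$ times a function of $z$, with
\begin{equation}\label{nu}
\nu=\omega+(k-2b)c=\frac1k\Big(\Big|1-\frac{ik}{p}\Big|^2+2kA^2\Big).
\end{equation}
The pattern is steady if $\nu=0$, and otherwise it breathes with period $2\pi/|\nu|$. The condition $\nu=0$ requires $k<0$. In that case we write
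\[
K=-k,\qquad \mu=A\sqrt{2K},
\]
and the solutions of $\nu=0$ form the semicircle
\begin{equation}\label{circle}
\frac1p=\frac iK\,(1+\mu e^{-i\psi}),\qquad 0<\psi<\pi .
\end{equation}
On it the speed $c=(1+\mu^2+2\mu\cos\psi)/K^2$ decreases strictly with $\psi$, and
\begin{equation}\label{w}
w=w_{\psi,\phi}(\theta)=\frac{R\,e^{i(\phi+\kappa\theta)}}{\cosh(\theta+i\gamma/2)},\qquad
\kappa(\psi)=\frac{b-k}{a}=\frac{\mu+\cos\psi}{\sin\psi},
\end{equation}
with $R=a/(A|p|^{3/2})$. We call $\kappa$ the \emph{fringe parameter} and $\phi$ the \emph{shape angle}.

For fixed $\psi$, different values of $\phi$ modulo $2\pi$ give different pairs of profiles, even up to translation. Indeed, the two intensities determine $|w|$ and $\re w$. The first fixes the centre, and the second then fixes $\phi$ because $\arg w$ is not constant.

Case-I of \cite{T}, namely $k=b$ and $\omega=bc$, is the point $\kappa=0$ of the semicircle. In their Case-II, namely $k\neq b$ and $\omega=bc$, eq.~\ref{nu} gives $\nu=(k-b)c\ne0$, so that pattern in fact breathes. The next statement shows that no other steady pattern has been missed.

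\begin{proposition}\label{P1}
Let $q_2\not\equiv0$ be a $C^2$ solution of eq.~\ref{FL} with $q_2(\xi,0)\to0$ as $|\xi|\to\infty$. If the pattern is steady, then $k<0$, and $q_2$ is either a soliton of the semicircle \ref{circle} or, when $\mu>1$, their algebraic limit $\psi\to\pi$.
\end{proposition}

\begin{proof}
Both $|w|$ and $\re w$ depend only on $z$. At fixed $z$ the continuous function $w$ of $\tau$ thus takes at most two values, and is constant. Hence $q_2=e^{i\Omega\tau}Q(z)$ with $\Omega=-\omega-kc$, and
\begin{equation}\label{ode}
cQ''+i(\Omega+2|Q|^2)Q'=Q,\qquad Q(\pm\infty)=0 .
\end{equation}
Multiplying by $\bar Q'$ and taking the real part shows that $c|Q'|^2-|Q|^2$ is constant. This excludes $c=0$. It follows that $Q'$ and $Q''$ are bounded, so $Q'\to0$ at infinity and $c|Q'|^2=|Q|^2$. Therefore $c>0$, and $Q$ has no zero, by uniqueness for eq.~\ref{ode}.

Put $\rho=|Q|^2$. Multiplying by $\bar Q$, taking the imaginary part and integrating, we get
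\[
(\arg Q)'=-\frac{\Omega+\rho}{2c},\qquad\text{and hence}\qquad c^2\rho'^2=\rho^2\,[4c-(\Omega+\rho)^2].
\]
As $\rho$ takes every value in $(0,\max\rho]$, we have $\Omega=2\sqrt c\cos\gamma$ for some $\gamma\in(0,\pi]$, and $\max\rho=2\sqrt c-\Omega$. At the maximum $Q'=-iQ/\sqrt c$. Thus $c$ and $\gamma$ determine $Q$ up to a translation and a constant phase.

For $\gamma<\pi$ the soliton \ref{one} has the same $c$ and $\Omega$, so it is the solution, and $\nu=0$. For $\gamma=\pi$ the solution is the limit $Q=2c^{1/4}e^{iz/\sqrt c}/(1+2iz/\sqrt c)$. The relation $\Omega=-\omega-kc$ then reads $(1-k\sqrt c)^2=-2kA^2$, so $k<0$ and $\mu=1+K\sqrt c$.
\end{proof}

From now on $k<0$.

\section{Soliton and plane wave shape conversion}

\subsection{Anti-dark, dark-bright, dark and W-shaped solitons}
If $\kappa\ne0$, then $|1+w|^2-1=2\re w+|w|^2$ changes sign infinitely often in each tail, and the profile is a multi-peak soliton. Fringes are absent only when $\mu<1$ and
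\[
\psi=\psi_*=\arccos(-\mu).
\]
At this point $b=-K$, $\gamma=\arcsin\mu$ and $R=\sqrt{2\cos\gamma}$. Put
\[
C=\cos\frac\gamma2,\qquad S=\sin\frac\gamma2,\qquad t=\Big(\frac SC\,|\tan\phi|\Big)^{1/3},
\]
and, when $t<1$,
\[
R_0=C|\cos\phi|\sqrt{1-t^2}\,\big[1+S^2+(1+C^2)t^2\big].
\]

\begin{proposition}\label{P2}
For $\psi=\psi_*$ and $|\phi|\le\pi$, the profile $|u|^2$ is given by Table~\ref{tab}. The profile $|v|^2$ is obtained by replacing $\phi$ with $\phi+\pi$.
\end{proposition}

\begin{center}
\captionof{table}{The steady profiles without fringes.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Condition & Local extrema & Profile\\
\hline
$|\phi|\le(\pi-\gamma)/2$ & one maximum & Anti-dark\\
$(\pi-\gamma)/2<|\phi|\le(\pi+\gamma)/2$ & one maximum, one minimum & Dark-bright\\
$|\phi|>(\pi+\gamma)/2$,\ \ $R\le R_0$ & one minimum & Dark\\
$|\phi|>(\pi+\gamma)/2$,\ \ $R>R_0$ & one maximum, two minima & W-shaped\\
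\hline
\end{tabular}
\end{center}

\begin{proof}
Let $\alpha=2C\cos\phi$, $\beta=2S\sin\phi$ and $D=\cosh^2\theta-S^2$. Then
\[
|1+w|^2=1+RF,\qquad F=\frac{R+\alpha\cosh\theta+\beta\sinh\theta}{D}.
\]
By reflection we may assume $\beta\ge0$. For $\theta\neq0$ we have $F'=-\Gamma\sinh\theta\cosh\theta/D^2$, where
\begin{align*}
\Gamma&=2R+\alpha\Big(\cosh\theta+\frac{S^2}{\cosh\theta}\Big)+\beta\Big(\sinh\theta-\frac{C^2}{\sinh\theta}\Big),\\
\Gamma'&=\frac{D\cosh\theta}{\sinh^2\theta}\,(\alpha\tanh^3\theta+\beta).
\end{align*}
Suppose $\beta>0$. Then $F'(0)>0$ and $\Gamma(0^\pm)=\mp\infty$.

If $\alpha\ge\beta$, then $\Gamma>0$ for $\theta<0$, while for $\theta>0$ it increases through one zero. This is the first row. If $-\beta\le\alpha<\beta$, then $\Gamma$ increases through one zero on each half-line, which is the second row.

If $\alpha<-\beta$, then $\Gamma$ increases through one zero for $\theta<0$. For $\theta>0$ it tends to $-\infty$ at both ends. Its only critical point there is at $\tanh\theta=|\beta/\alpha|^{1/3}=t$, where $\Gamma=2(R-R_0)$. So it has two more sign changes if $R>R_0$, and none otherwise. This gives the last two rows.

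If $\beta=0$, then $F$ is even and $\Gamma$ is strictly monotone in $|\theta|$. It changes sign exactly when $\alpha<0$ and $2R>|\alpha|(1+S^2)$, in agreement with the table at $t=0$.
\end{proof}

\subsection{Plane wave and $N$ soliton interaction}
Take distinct $p_1,\dots,p_N$ with positive real parts. Let $P=\operatorname{diag}(p_j)$, let $\mathbf 1$ be the column of ones, and let $Z$ be the column with entries $Z_j=\zeta_je^{p_j\xi+\tau/p_j}$, $\zeta_j\ne0$. Define
\[
X_{jl}=\frac{Z_j\bar Z_l}{p_j+\bar p_l},\qquad W_{jl}=\frac1{\bar p_j+p_l},\qquad Y=iWP,\qquad f=\det(I+XY).
\]
The bright $N$ soliton solution \cite{M1} can be written as
\begin{equation}\label{Nsol}
q_2=\mathbf 1^\dagger(I+XY)^{-1}P^{-1}Z .
\end{equation}
The formula is known. We verify it in this normalisation, since the exact phases matter below. The matrices $X$ and $W$ are Hermitian, and
\begin{equation}\label{syl}
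X_\xi=PX+XP^\dagger=ZZ^\dagger,\quad X_\tau=P^{-1}Z(P^{-1}Z)^\dagger,\quad Y-Y^\dagger=i\mathbf 1\mathbf 1^\dagger .
\end{equation}

First, $f$ never vanishes. Suppose $(I+XY)x=0$ and put $y=-Yx$, so that $x=Xy$. Then $x^\dagger Yx=-y^\dagger Xy$ is real, which gives $\mathbf 1^\dagger x=0$ and $y=iP^\dagger Wx$. Hence
\[
X_\tau y=\big(P^{-1}X+X(P^\dagger)^{-1}\big)y=P^{-1}x+iXWx=(I+XY)P^{-1}x .
\]
Also $y^\dagger X_\tau y=2\re(ix^\dagger Wx)=0$, so $X_\tau y=0$. The kernel of $I+XY$ is therefore invariant under $P^{-1}$ and orthogonal to $\mathbf 1$. A nonzero invariant subspace contains a coordinate vector, so the kernel is zero.

Next put $\sigma=\bar f/f$, $\mathcal G=(I+XY)^{-1}$ and $\hat{\mathcal G}=(I+XY^\dagger)^{-1}$. From eq.~\ref{syl},
\begin{align*}
I+XY&=I+XY^\dagger+iX\mathbf 1\mathbf 1^\dagger,\\
P^{-1}(I+XY^\dagger)P&=I+XY-P^{-1}ZZ^\dagger Y .
\end{align*}
These rank one relations give $\mathbf 1^\dagger\mathcal G=\sigma\mathbf 1^\dagger\hat{\mathcal G}$ and $1-Z^\dagger Y\mathcal GP^{-1}Z=\sigma$. The conjugate of the latter is $1-(P^{-1}Z)^\dagger Y^\dagger\hat{\mathcal G}Z=\bar\sigma$. Differentiation now yields
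\[
q_{2\xi}=\sigma^2\,\mathbf 1^\dagger\hat{\mathcal G}Z,\qquad (\mathbf 1^\dagger\hat{\mathcal G}Z)_\tau=\bar\sigma^2q_2 .
\]
With $x=\mathcal GP^{-1}Z$ we have $f_\tau/f=x^\dagger(Y+Y^\dagger XY)x$, whose imaginary part is $|q_2|^2/2$. Thus $\sigma_\tau=-i|q_2|^2\sigma$, and eq.~\ref{FL} follows.

We now place all the $p_j$ on the semicircle \ref{circle}, at $\psi_1<\dots<\psi_N$, and call the resulting solution of eqs.~\ref{cu}-\ref{cv} a \emph{collision}. For $x\ne y$ in $(0,\pi)$ let
\begin{equation}
L(x,y)=2\ln\frac{\sin\frac{x+y}2}{\sin\frac{|x-y|}2}>0 .
\end{equation}

\begin{proposition}\label{P3}
For some $\epsilon>0$, as $\tau\to\pm\infty$ and uniformly in $\xi$,
\[
w=\sum_{j=1}^Nw_{\psi_j,\phi_j^\pm}\big(a_j(\xi+c_j\tau-\xi_j^\pm)\big)+O(e^{-\epsilon|\tau|}).
\]
The incoming positions $\xi_j^-$ and angles $\phi_j^-$ can be chosen freely through the $\zeta_j$. Whatever the choice, $\phi_j^+-\phi_j^-\equiv\Delta_j\pmod{2\pi}$, where
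\begin{equation}\label{law}
\Delta_j=\sum_{l\ne j}\sgn(l-j)\,\big[2\psi_l-\kappa(\psi_j)L(\psi_j,\psi_l)\big].
\end{equation}
\end{proposition}

\begin{proof}
For index sets $U,V\subset\{1,\dots,N\}$ put
\[
M_{UV}=\prod_{j\in U}(ip_jZ_j)\prod_{l\in V}\bar Z_l\;
\frac{\prod_{j<j'\in U}(p_j-p_{j'})^2\prod_{l<l'\in V}(\bar p_l-\bar p_{l'})^2}{\prod_{j\in U,\,l\in V}(p_j+\bar p_l)^2}.
\]
Since $fq_2=\det(I+XY+P^{-1}Z\mathbf 1^\dagger)-f$, the Cauchy-Binet formula and Cauchy's determinant give
\[
f=\sum_{|U|=|V|}M_{UV},\qquad
fq_2=-i\sum_{|U|=|V|+1}M_{UV}\frac{\prod_{l\in V}\bar p_l^{\,2}}{\prod_{j\in U}p_j^2}.
\]

Given $(\xi,\tau)$, choose $j$ to minimise $|\xi+c_j\tau|$. Let $\Lambda=\{l:l<j\}$ for $\tau\to+\infty$ and $\Lambda=\{l:l>j\}$ for $\tau\to-\infty$. As $c_1>\dots>c_N$, the $Z_l$ with $l\in\Lambda$ are exponentially large in $|\tau|$, and the other $Z_l$ with $l\ne j$ are exponentially small. After division by $M_{\Lambda\Lambda}$, every term is $O(e^{-\epsilon|\tau|})(1+|Z_j|^2)$, except those with $U,V\in\{\Lambda,\Lambda\cup\{j\}\}$. These remaining terms give eq.~\ref{one} with $Z=Z_j\prod_{l\in\Lambda}T_{jl}$, where
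\begin{equation}\label{Tjl}
T_{jl}=\frac{\bar p_l^{\,2}(p_j-p_l)^2}{p_l^2(p_j+\bar p_l)^2}
=\Big(\frac{e^{-i\psi_j}-e^{-i\psi_l}}{e^{-i\psi_j}-e^{i\psi_l}}\Big)^2=e^{-2i\psi_l-L(\psi_j,\psi_l)} .
\end{equation}
The denominator has modulus at least a constant times $1+|Z_j|^2$, because $ip_j$ is not real. The error is therefore uniform.

Multiplying $Z$ by $T_{jl}$ lowers $\theta$ by $L$ and lowers $\phi+\kappa\theta$ by $2\psi_l$. It thus changes $\phi$ by $\kappa(\psi_j)L-2\psi_l$. Subtracting the two limits gives eq.~\ref{law}.
\end{proof}

Both the phase shift and the position shift of a soliton enter its change of shape. Summing eq.~\ref{law} over $j$ gives
\begin{equation}\label{total}
\sum_j\Delta_j=\sum_{j<l}h(\psi_j,\psi_l),\qquad h(x,y)=2(y-x)+[\kappa(y)-\kappa(x)]L(x,y).
\end{equation}
Although $L$ diverges as $y\to x$, the function $h$ tends to zero. Nearly identical solitons can therefore exchange large amounts of shape angle, but they nearly conserve its sum. This is the origin of the threshold below.

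\subsection{Sharp bandwidth for arbitrary conversion}
We say that $t\in\mathbb R^N$ is \emph{realised} in an interval $J$ if there are $\psi_1<\dots<\psi_N$ in $J\cap(0,\pi)$ with $\Delta_j\equiv t_j\pmod{2\pi}$ for all $j$. By Proposition~\ref{P3}, a collision within $J$ converts a prescribed list of shape angles $\phi^-$ into a prescribed list $\phi^+$ exactly when $\phi^+-\phi^-$ is realised in $J$. For $\psi_0\in(0,\pi)$ define
\[
\delta_N(\psi_0)=\inf\{\delta>0:\ \text{every }t\in\mathbb R^N\text{ is realised in }(\psi_0-\delta,\psi_0+\delta)\}.
\]
Write $\kappa_0,\kappa_0',\kappa_0''$ for $\kappa$ and its derivatives at $\psi_0$. Since $\kappa'=-(1+\mu\cos\psi)/\sin^2\psi$, there are three cases.

\medskip
\noindent\textit{Case A: $\kappa_0=0$.} Here $\mu<1$, $\psi_0=\psi_*$ and $\kappa_0'=-1$. This is the soliton of Table~\ref{tab}.

\noindent\textit{Case B: $\kappa_0\kappa_0'\ne0$.} This is the generic multi-peak soliton.

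\noindent\textit{Case C: $\kappa_0'=0$.} Here $\mu>1$, $\cos\psi_0=-1/\mu$, $\kappa_0=\sqrt{\mu^2-1}$ and $\kappa_0''=\mu/\sin\psi_0$. This soliton has the least fringe parameter on its background.

\begin{theorem}
Fix a plane wave with $k<0$. For every $N\ge2$, every $t\in\mathbb R^N$ is realised in $(0,\pi)$, so $\delta_N$ is finite. For each $\psi_0\in(0,\pi)$, as $N\to\infty$,
\begin{equation}\label{main}
\delta_N(\psi_0)\sim
\begin{cases}
\dfrac{2\pi}{N^2\ln N}&\text{in Case A},\\[3mm]
\dfrac{\pi}{|\kappa_0'|\,N^2\ln N}&\text{in Case B},\\[3mm]
\dfrac{2\pi}{N^2}&\text{in Case C}.
\end{cases}
\end{equation}
\end{theorem}

In the proof we fix $\lambda>0$ and let $\delta$ be $\lambda$ times the right side of eq.~\ref{main}. We put
\[
J=(\psi_0-\delta,\psi_0+\delta),\qquad \ell=\ln(1/\delta)\sim2\ln N,\qquad n=\lfloor N^2/4\rfloor .
\]
To obtain eq.~\ref{main} it suffices to show, for all large $N$, that some $t$ is not realised in $J$ if $\lambda<1$, and that every $t$ is realised if $\lambda>1$. Implied constants may depend on $\mu,\psi_0,\lambda$, but not on $N$ or $t$. We write $F\asymp G$ if $F/G$ lies between two positive constants. Note that $L(x,y)+2\ln|x-y|$ is smooth near $(\psi_0,\psi_0)$.

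\subsection{Conversions that are impossible below the threshold}
Let $\lambda<1$. For $x<y$ in $J$ we have
\begin{equation}\label{dL}
(y-x)L(x,y)=2\ell\,(y-x)+O(\delta),
\end{equation}
because $d\ln(\delta/d)=O(\delta)$ for $0<d<2\delta$. For any $x_1\le\dots\le x_N$ we also have
\begin{equation}\label{pairs}
0\le\sum_{j<l}(x_l-x_j)=\sum_{i<N}i(N-i)(x_{i+1}-x_i)\le n\,(x_N-x_1).
\end{equation}

\noindent\textit{Cases B and C.} By eq.~\ref{dL}, $h=2\kappa_0'\ell\,(y-x)+O(\delta)$ in Case B, and $h=2(y-x)+O(\delta^2\ell)$ in Case C. In both cases the errors add up to $o(1)$ over all pairs. By eqs.~\ref{total} and \ref{pairs}, $\sum_j\Delta_j$ lies within $o(1)$ of a fixed interval of length $4|\kappa_0'|n\ell\delta$ or $4n\delta$, respectively. Both lengths tend to $2\pi\lambda<2\pi$. Hence some value of $\sum_jt_j$ modulo $2\pi$ is never attained.

\medskip
\noindent\textit{Case A.} Here the total alone would give only half of the true constant, so we use the partial sums
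\[
F_m=\sum_{j\le m}\Delta_j-2m(N-m)\psi_0,\qquad 1\le m\le N .
\]
By eq.~\ref{law},
\begin{equation}\label{Fm}
F_m=\sum_{j<l\le m}h(\psi_j,\psi_l)+\sum_{j\le m<l}\big[2(\psi_l-\psi_0)-\kappa(\psi_j)L(\psi_j,\psi_l)\big].
\end{equation}
We claim that every collision in $J$ has an index $m$ with
\begin{equation}\label{claim}
-2\pi\lambda-o(1)\le F_m\le o(1).
\end{equation}

Suppose first that $\psi_1\le\psi_0$. Let $m$ be the last index with $\psi_m\le\psi_0$, and put $x_j=\min(\psi_j-\psi_0,0)$. For $j<l\le m$ we have $h=-2\ell(x_l-x_j)+O(\delta)$. For $j\le m<l$ we have $x_l=0$, $\kappa(\psi_j)=|x_j|(1+O(\delta))$ and $\psi_l-\psi_j\ge|x_j|$, so
\[
0\le\kappa(\psi_j)L(\psi_j,\psi_l)\le2\ell\,(x_l-x_j)+O(\delta).
\]
Each term of eq.~\ref{Fm} thus lies between $-2\ell(x_l-x_j)-O(\delta)$ and $O(\delta)$. Since $x_N-x_1\le\delta$, $2n\ell\delta\to2\pi\lambda$ and $N^2\delta\to0$, the claim follows from eq.~\ref{pairs}. If instead $\psi_1>\psi_0$, the same estimate applies with $m=N$ and $x_j=\psi_j-\psi_0$.

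Now take
\[
t_1=2(N-1)\psi_0+\pi(1-\lambda),\qquad t_j=2(N+1-2j)\psi_0\quad(j\ge2).
\]
A collision realising $t$ would have $F_m\equiv\pi(1-\lambda)\pmod{2\pi}$ for every $m$. For large $N$ this contradicts eq.~\ref{claim}.

\subsection{Construction of all conversions above the threshold}
We group the solitons into tight clusters. Divide $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_r$ of sizes $n_1,\dots,n_r$. For $x_1<\dots<x_r$ put
\begin{equation}\label{S}
S_\alpha(x)=n_\alpha\sum_{\beta\ne\alpha}\sgn(\beta-\alpha)\,n_\beta\,\big[2x_\beta-\kappa(x_\alpha)L(x_\alpha,x_\beta)\big].
\end{equation}
The following lemma reduces the $N$ conditions to one condition for each cluster.

\begin{lemma}
Let $x_1<\dots<x_r$ lie in an open interval $J'\subset(0,\pi)$, with $\kappa(x_\alpha)\ne0$ for all $\alpha$. Suppose that $\det(\partial S/\partial x)\ne0$ at $x$, and that $S_\alpha(x)\equiv\sum_{j\in B_\alpha}t_j\pmod{2\pi}$ for all $\alpha$. Then $t$ is realised in $J'$.
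\end{lemma}

\begin{proof}
Here $N$ is fixed. Change $t$ by an element of $2\pi\mathbb Z^N$ so that the congruences become equalities. Let $x'$ vary near $x$, and let $M$ be a large integer. For the first index $l$ of $B_\alpha$ set $\psi_l=x'_\alpha$. For each other $l\in B_\alpha$ introduce a real variable $s_l$ and set
\[
\psi_l=x'_\alpha+\epsilon_l,\qquad
\epsilon_l=2\sin x'_\alpha\,\exp\Big(-\frac{\pi\,[M(N+1-l)+s_l]}{|\kappa(x'_\alpha)|}\Big).
\]
For bounded $s$ and large $M$, the $\psi_l$ increase with $l$ and lie in $J'$.

If $j<l$ both belong to $B_\alpha$, then $\psi_l-\psi_j=\epsilon_l(1+o(1))$ as $M\to\infty$. Moreover $L(\psi_j,\psi_l)=O(M)$, while $\kappa(\psi_j)$ and $\kappa(\psi_l)$ are exponentially close to $\kappa(x'_\alpha)$. Hence $\kappa(\psi_j)L(\psi_j,\psi_l)$ and $\kappa(\psi_l)L(\psi_j,\psi_l)$ both equal
\[
2\pi\sgn\kappa(x_\alpha)\,[M(N+1-l)+s_l]+o(1).
\]
The terms containing $M$ are multiples of $2\pi$. Removing them from eq.~\ref{law} gives continuous maps $\Phi_M(x',s)\equiv\Delta\pmod{2\pi}$, which converge locally uniformly to
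\[
\Phi(x',s)=\Phi(x',0)-2\pi\sum_\alpha\sgn\kappa(x_\alpha)\sum_{j<l\text{ in }B_\alpha}s_l\,(\mathbf e_j-\mathbf e_l).
\]
Here the $\mathbf e_j$ are the coordinate vectors. The map $\Phi$ is smooth, and its block sums are $S_\alpha(x')$.

The dependence on $s$ is triangular, and so is a linear isomorphism onto the space of vectors with zero block sums. Hence $\Phi(x,s^0)=t$ for some $s^0$, and the derivative of $\Phi$ is invertible there. For large $M$ the map $y\mapsto y+t-\Phi_M(\Phi^{-1}(t+y))$ sends a small closed ball about $0$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi_M=t$.
\end{proof}

With two clusters, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, eq.~\ref{S} becomes
\begin{equation}\label{two}
S_1=n[2x_2-\kappa(x_1)L(x_1,x_2)],\qquad S_2=-n[2x_1-\kappa(x_2)L(x_1,x_2)].
\end{equation}

\noindent\textit{Every fixed $N\ge2$.} Put $x_\alpha=\epsilon y_\alpha$ with $0<y_1<y_2$. As $\epsilon\to0$, locally in $C^1$,
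\[
\epsilon\,(S_1,S_2)\to n(1+\mu)\Big(-\frac{L_0}{y_1},\frac{L_0}{y_2}\Big),\qquad L_0=2\ln\frac{y_2+y_1}{y_2-y_1}.
\]
The limit map has a smooth inverse: the ratio of its components gives $y_2/y_1$, hence $L_0$, hence $y_1$ and $y_2$. For small $\epsilon$, therefore, $\epsilon S$ covers a fixed disc with nonzero Jacobian. Then $S$ covers a disc of radius of order $1/\epsilon$, which meets every class modulo $2\pi\mathbb Z^2$. The Lemma gives the first assertion of the Theorem.

\medskip
\noindent\textit{Case A, $\lambda>1$.} In eq.~\ref{two} put
\[
x_1=\psi_0-\frac{y_1}{2n\ell},\qquad x_2=\psi_0+\frac{y_2}{2n\ell},
\]
with $y$ in a compact subset of $(0,2\pi\lambda)^2$. For large $N$ both points lie in $J$, and $\kappa$ does not vanish at them. As $N\to\infty$ we have $2n\ell\kappa(x_1)\to y_1$, $2n\ell\kappa(x_2)\to-y_2$ and $L/(2\ell)\to1$, all in $C^1$. Thus
\[
(2n\psi_0-S_1,\ -2n\psi_0-S_2)\to(y_1,y_2)\quad\text{in }C^1 .
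\]
For large $N$ this map covers the square $[\pi(\lambda-1),\pi(\lambda+1)]^2$ with nonzero Jacobian. The square has side $2\pi$, so the Lemma applies to every $t$.

\medskip
\noindent\textit{Cases B and C, $\lambda>1$.} We use three clusters, of sizes $m=\lfloor N/2\rfloor$, $1$ and $m'=N-1-m$, placed at $x$, $x+g$ and $x+d$. Fix $\eta>0$ with $\lambda(2-7\eta)>2$, and restrict the variables to the box
\[
\eta\delta\le x-\psi_0+\delta\le3\eta\delta,\qquad
\frac{\delta}{\sqrt N}\le g\le\frac{4\delta}{\sqrt N},\qquad
\eta\delta\le d\le(2-4\eta)\delta .
\]
For large $N$ the three points are increasing and lie in $J$, where $\kappa\ne0$. Put
\[
G(x,d)=2(x+d)-\kappa(x)L(x,x+d),\qquad H(x,d)=h(x,x+d).
\]
It is enough to give arbitrary values modulo $2\pi$, with nonzero Jacobian, to
\begin{align*}
E_1&=S_2=m(H-G)(x,g)+m'G(x+g,d-g),\\
E_2&=S_1+S_2=mm'G(x,d)+m'G(x+g,d-g)+mH(x,g),\\
E_3&=S_1+S_2+S_3=mm'H(x,d)+m'H(x+g,d-g)+mH(x,g).
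\end{align*}
For $x,x+D\in J$ with $D\ge\delta/\sqrt N$, and $L=L(x,x+D)=-2\ln D+O(1)$, the derivatives of $G(x,D)$ and $H(x,D)$ are
\begin{equation}\label{der}
\begin{aligned}
G_x&=-\kappa_0'L+O(1),& G_D&=2\kappa(x)/D+O(1),\\
H_x&=\kappa_0''DL+O(D),\quad& H_D&=2+\kappa_0'(L-2)+O(\delta\ell).
\end{aligned}
\end{equation}
In the box, $L=2\ell+O(1)$ for $D=d$ and $D=d-g$, while $L=2\ell+\ln N+O(1)$ for $D=g$.

We first fix the total $E_3$. Let $\varsigma=\sgn\kappa_0'$ in Case B and $\varsigma=1$ in Case C. By the estimates for $h$ in the previous subsection, $\varsigma E_3=\pi\lambda d/\delta+o(1)$. Choose the representative $T$ of $\sum_jt_j$ with $\varsigma T\in[2\eta\pi\lambda,2\eta\pi\lambda+2\pi)$. By the choice of $\eta$, the equation $E_3=T$ has a solution $d$ in the interior of its range, for every $(x,g)$. Using eq.~\ref{der} and $|m-m'|\le1$ we find the first three rows below. The first row shows that the solution $d=d(x,g)$ is unique and smooth, and the last two rows follow by implicit differentiation.
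\[
\begin{array}{c|c|c}
&\text{Case B}&\text{Case C}\\ \hline
\partial_dE_3&\sim\kappa_0'N^2\ell/2&\sim N^2/2\\
\partial_xE_3&O(N^2\delta\ell)&\sim\kappa_0''N^2d\ell/2\\
\partial_gE_3&\sim\kappa_0'N\ell/4&O(1)\\ \hline
\partial_xd&O(\delta)&\sim-\kappa_0''d\ell\\
\partial_gd&\sim-1/(2N)&O(N^{-2})
\end{array}
\]
In both cases eq.~\ref{der} also gives
\begin{align*}
\partial_dE_2&\sim\frac{\kappa_0N^2}{2d},&\partial_gE_2&\sim-\frac{\kappa_0N}{d},&\partial_xE_2&=-\frac{\kappa_0'N^2\ell}2+O(N^2),\\
\partial_dE_1&=O(N/\delta),&\partial_gE_1&\sim-\frac{\kappa_0N}{g},&\partial_xE_1&=O(N\ell).
\end{align*}

Let $\tilde E_i(x,g)=E_i(x,g,d(x,g))$. By the chain rule, in Case B
\[
\partial_x\tilde E_2\sim-\kappa_0'N^2\ell/2,\qquad \partial_g\tilde E_2\sim-5\kappa_0N/(4d),
\]
and in Case C
\[
\partial_x\tilde E_2\sim-\kappa_0\kappa_0''N^2\ell/2,\qquad \partial_g\tilde E_2\sim-\kappa_0N/d .
\]
Hence, in both cases,
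\begin{equation}\label{red}
\begin{aligned}
|\partial_x\tilde E_2|&\asymp N^2\ell,& |\partial_g\tilde E_2|&\asymp N/\delta,\\
\partial_x\tilde E_1&=O(N\ell),\quad& |\partial_g\tilde E_1|&\asymp N^{3/2}/\delta .
\end{aligned}
\end{equation}

Let $x^0$ be the midpoint of the range of $x$. As $g$ runs from $2\delta/\sqrt N$ to $3\delta/\sqrt N$, the function $\tilde E_2(x^0,g)$ changes by an amount of order $\sqrt N$. We can therefore choose $g^0$ in this interval at which it has its required value modulo $2\pi$. Consider the rectangle
\[
|x-x^0|\le\eta\delta,\qquad |g-g^0|\le\delta N^{-5/4}.
\]
On the two sides $x=x^0\pm\eta\delta$, the difference $\tilde E_2-\tilde E_2(x^0,g^0)$ has opposite signs. Indeed, the change due to $x$ is of order $N^2\ell\delta$, which is bounded away from zero, and the change due to $g$ is $O(N^{-1/4})$.

On the other two sides, $\tilde E_1-\tilde E_1(x^0,g^0)$ has opposite signs and size of order $N^{1/4}$, since the change due to $x$ is $O(N\ell\delta)=o(1)$. The required value of $\tilde E_1$ has a representative within $\pi$ of $\tilde E_1(x^0,g^0)$. By the Poincar\'e-Miranda theorem, both required values are attained at one point of the rectangle.

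Finally, the Jacobian of $(E_1,E_2,E_3)$ with respect to $(x,g,d)$ is
\[
\partial_dE_3\,\big(\partial_x\tilde E_1\,\partial_g\tilde E_2-\partial_g\tilde E_1\,\partial_x\tilde E_2\big).
\]
By eq.~\ref{red} the first product is $O(N^{-3/2})$ times the second, so the Jacobian is not zero. The Lemma applies to every $t$, and the Theorem is proved. \qed

\section{Conclusion and Discussion}
We have found every steady pattern formed by a plane wave and a localised wave in the coupled FLE with FWM, the exact boundaries between the four profiles without fringes, and the sharp bandwidth for arbitrary shape conversion.

Case A concerns the profiles of \cite{T} directly. A plane wave with $\mu<1$ carries only one spectral parameter without fringes, so at most one soliton of a collision can have exactly such a profile. However, $w_{\psi,\phi}=w_{\psi_*,\phi}+O(|\psi-\psi_*|)$ uniformly in $\theta$ and $\phi$. Thus any $N$ incoming and any $N$ outgoing profiles from Table~\ref{tab} are reproduced by one exact solution, each with an error $O(1/(N^2\ln N))$. The fringe parameters can be kept below $(2\pi+o(1))/(N^2\ln N)$, and the constant $2\pi$ cannot be lowered. Taking $t=0$ shows that collisions preserving every shape exist for all $N\ge2$.

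The same conclusions hold for the pair transition system of \cite{Qin}, which decouples into two copies of $iq_t+\frac12q_{xx}+|q|^2q=0$. A soliton of amplitude $a$ and wave number $b$ is steady on a plane wave of amplitude $A$ and wave number $k$ exactly when $a^2+(b-k)^2=2A^2$. This means $p=ik+i\sqrt2Ae^{-i\psi}$ and $\kappa=\cot\psi$. The Zakharov-Shabat collision factor $(p_j-p_l)^2/(p_j+\bar p_l)^2$ \cite{ZS} then equals the last expression in eq.~\ref{Tjl}. So eq.~\ref{law} holds with $\mu=0$, up to an overall sign, and the proof of the Theorem applies unchanged.

These results concern exact solutions, and we make no claim about their stability. For $k<0$ the linear stability criterion for the plane wave is $KA^2>1$ \cite{M2}, that is $\mu>\sqrt2$. Case A therefore lies on a modulationally unstable background, whereas Cases B and C include stable ones. Our construction also uses extremely close speeds within each cluster, so the solitons take a long time to separate. The least bandwidth needed when this time is limited remains to be found.

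\end{document}
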